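# A short proof of the Borovkov–Last limit theorem for level crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Borovkov and Last states that the upcrossings of a high level by a piecewise-deterministic Markov process converge, after rescaling time, to a geometrically compound Poisson process. We give a short proof for all three of their scenarios and all their initial distributions. The law of large numbers reduces the theorem to the limit of one return probability, which we find from a renewal-type equation. The original statement needs three corrections, including a different cluster parameter under positive drift. We prove the corrected theorem and recover every valid instance of the original one.

## 1. The theorem

### Setting

Between jumps, the real-valued process $X$ follows the flow $\dot x=\mu(x)$. It jumps at rate $\lambda(X_t)$, and a jump from $y$ has a random size $\xi_y\ne0$. We keep the standing assumptions of [2]:

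- $\mu$ is right-continuous with a locally finite zero set, and the flow is unique and defined for all positive times.
- $\lambda$ is measurable and locally bounded, and its time integral along every flow line is infinite.
- The jump times $T_n$ tend to infinity, and there is an invariant law $\pi$ under which they have finite intensity.

An *upcrossing* of $b$ is a time $s>0$ with $X<b$ just before $s$ and $X\ge b$ just after. A *downcrossing* is the reverse. We call a crossing at which $X$ is continuous a *passage*.

Let $N_+^b(t)$ and $N^b(t)$ count the upcrossings and passages of $b$ in $(0,t]$. Their intensities under $P_\pi$ are $\nu_+(b)$ and $\nu(b)$. Both are finite, since at most one passage of $b$ lies between consecutive jumps. Let $\tau_b>0$ be the first passage of $b$, and put

$$H=\{x: P_x(\tau_v<\infty)=1\text{ for some }v\text{ with }\nu(v)>0\},\qquad M^b(t)=N_+^b\big(t/\nu_+(b)\big).$$

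For $0\le\rho<1$, let $\Pi_\rho$ be a Poisson process of rate $1-\rho$ whose points have independent multiplicities with law $(1-\rho)\rho^{k-1}$, $k\ge1$.

Put $\kappa=\lambda/|\mu|$, the jump rate per unit distance. We assume that one of the following holds for some $u_0$.

- **(D)** $\mu<0$ on $[u_0,\infty)$, and the $\xi_y$, $y\ge u_0$, are positive and stochastically dominated by one integrable variable $\bar\xi$.
- **(U)** $\mu>0$ on $[u_0,\infty)$, and no upward jump ends in $[u_0,\infty)$.

There are four cases. Limits are as $y\to\infty$, and $0<c<\infty$.

| Case | Hypotheses | $\rho$ |
|---|---|---|
| 1 | (D), $\kappa(y)\to0$ | $0$ |
| 2 | (U), $\kappa(y)\to\infty$, and (1) below | $0$ |
| 3D | (D), $\kappa(y)\to c$, $\xi_y\Rightarrow\xi$, $cE\xi<1$ | $cE\xi$ |
| 3U | (U), $\kappa(y)\to c$, $\xi_y\Rightarrow\xi$, $cE\lvert\xi\rvert>1$ | $cE[\lvert\xi\rvert e^{w\xi}]$ |

The condition in Case 2 is

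$$\lim_{\delta\downarrow0}\ \liminf_{y\to\infty}P(\xi_y<-\delta)=1. \tag{1}$$

In Case 3U, $w$ is the unique positive zero of

$$\psi(\theta)=\theta-c\,(1-Ee^{\theta\xi}). \tag{2}$$

It exists because $\psi$ is convex, $\psi(0)=0$, $\psi'(0+)<0$ and $\psi(\infty)=\infty$.

**Theorem.** *Let $\pi$ be ergodic, as it is when it is the only invariant law. Suppose that $\nu(b)>0$ for all large $b$ and that one of the four cases holds. Then $\rho<1$, and for every initial law $\sigma$ supported by $H$,*

$$M^b\Rightarrow\Pi_\rho\quad\text{under }P_\sigma\quad\text{as }b\to\infty.$$

### Relation to the original statement

We refer throughout to the May 2007 arXiv version of [2]; I have not compared it with the journal text. Its Theorem 4.5 has three alternative hypotheses. Suprema and infima below are over $[u_0,\infty)$.

- *Assumption 4.1* gives (D), $\mu\to-\infty$ and $E\bar\xi+\sup\mu/\sup\lambda<0$. This forces $\sup\lambda<\infty$, so Case 1 holds.
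- *Assumption 4.2* gives (U), $\lambda\to\infty$, and a variable $\bar\xi$ dominating the $\xi_y$ with $E\bar\xi+\sup\mu/\inf\lambda<0$. This forces $\kappa\to\infty$ and $E\bar\xi<0$. With (1), Case 2 holds.
- *Assumption 4.3* gives (D) or (U), finite limits $\mu(\infty)\ne0$ and $\lambda(\infty)$, and $\xi_y\Rightarrow\xi$ with $E\xi+\mu(\infty)/\lambda(\infty)<0$. So Case 3D or 3U holds, or Case 1 if $\lambda(\infty)=0$.

Read literally, that theorem is false in three respects.

1. In Case 3U it gives $\rho=1-w/c=Ee^{w\xi}$. This is correct for exponential jumps, but not in general.
2. Under Assumption 4.2, the proof of its Lemma 4.15 uses $\bar\xi<0$ almost surely, which is not assumed. Condition (1) follows from that tacit assumption.
3. Its Lemma 4.12 needs $\pi$ to be ergodic, which is not assumed.

Section 5 gives a counterexample for each point. It also proves that ergodicity is necessary and replaces (1) by a necessary and sufficient condition. The proof of the Theorem occupies Sections 2–4 and does not use Section 5.

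### Previous work and what is new

The only earlier proof I know is that of [2]. It expands a Laplace functional over regeneration cycles and controls three remainder terms in a double limit. It treats nonstationary initial laws by Palm measures and shift-coupling. It finds $\rho$ through comparisons with random walks, a continuity theorem for their suprema, and two queueing formulas. General compound Poisson results for regenerative and Markov processes [6, 9, 10, 11] do not compute $\rho$ for this model.

Our proof replaces these steps by two.

- We locate an upcrossing by the *index* of its cycle. The indices have an explicit law, and the law of large numbers converts them to times for all initial laws at once. This is the classical regenerative idea of [8, 10, 11] and [1, §VI.4]. The choice of cycles and the geometric count within a cycle are from [2].
- We find the mean cluster size from one exact equation, (8), valid for both signs of the drift. This equation and its use here are the main new ingredient. It is related to the level-crossing method [3] and to the Volterra equations for storage and risk processes [4, 7].

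No result of [2] is used. Besides the strong Markov property and the ergodic theorem, we need only the compensation formula and its consequence, Dynkin's formula [5]. The former says that, for a stopping time $T$ and measurable $f\ge0$,

$$E_x\sum_{T_n\le T}f(X_{T_n-},X_{T_n})=E_x\int_0^T\lambda(X_t)g(X_t)\,dt,\qquad g(y)=Ef(y,y+\xi_y). \tag{3}$$

## 2. Reduction to a return probability

Enlarge $u_0$ so that $\nu>0$ on $[u_0,\infty)$ and, except in Case 2, $\kappa$ is bounded there. Fix $u>u_0$. For $y,b>u$ define

$$h(x,y)=P_x(\tau_y<\tau_u),\qquad \gamma(b)=h(b,b).$$

For each level $b$, the ergodic theorem gives, $P_\pi$-almost surely,

$$N^b(t)/t\to\nu(b),\qquad N_+^b(t)/t\to\nu_+(b). \tag{4}$$

In particular, $\tau_v<\infty$ holds $P_\pi$-almost surely whenever $\nu(v)>0$. Deleting an initial piece of the path does not affect (4). By the strong Markov property at $\tau_v$, (4) therefore holds under $P_v$, and then under $P_x$ for every $x\in H$.

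Thus from any $x\ge u$, each level $v\ge u$ is passed almost surely. Since the path is bounded on $[0,\tau_u]$, it follows that $h(x,y)\to0$ as $y\to\infty$ for fixed $x\ge u$.

Now work under $P_\sigma$. Let $S_0<S_1<\cdots$ be the passages of $u$. By (4), $S_n/n\to1/\nu(u)$ almost surely. The pieces of the path on the cycles $(S_{n-1},S_n]$, $n\ge1$, are i.i.d.

Let $Y_n$ be the number of passages of $b>u$ in the $n$th cycle. It is also the number of upcrossings. Indeed, under (U) the two notions coincide. Under (D) the passages are the downcrossings, and a cycle starts and ends below $b$.

With $p=h(u,b)$ and $\gamma=\gamma(b)$, the strong Markov property gives

$$P(Y_n\ge k)=p\gamma^{k-1},\qquad k\ge1.$$

By (4) and the law of large numbers, $EY_1=\nu(b)/\nu(u)=\nu_+(b)/\nu(u)$. This is positive and finite, so $p>0$, $\gamma<1$, and

$$\nu_+(b)=\nu(u)\,\frac{p}{1-\gamma}. \tag{5}$$

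Let $t_1<t_2<\cdots$ be the upcrossings of $b$. Let $K_1\le K_2\le\cdots$ list each index $n$ exactly $Y_n$ times. With probability tending to one as $b\to\infty$, no upcrossing lies in $[0,S_0]$, and then $S_{K_j-1}<t_j\le S_{K_j}$. Since $p\to0$, we have $K_j\to\infty$ in probability. Hence, for each $j$,

$$\nu(u)\,t_j/K_j\to1\quad\text{in probability.} \tag{6}$$

**Lemma 1.** *If $\gamma(b)\to\rho<1$, then $M^b\Rightarrow\Pi_\rho$ under $P_\sigma$.*

*Proof.* The gaps between the distinct values of $0,K_1,K_2,\dots$ are geometric with success probability $p$. The multiplicities have law $(1-\gamma)\gamma^{k-1}$, and all these variables are independent. A gap multiplied by $p/(1-\gamma)$ converges in law to an exponential variable of rate $1-\rho$.

So the variables $pK_j/(1-\gamma)$ converge jointly in law to the points of $\Pi_\rho$, listed with multiplicity. By (5) and (6), so do the points $\nu_+(b)t_j$ of $M^b$. The limit points tend to infinity, so the point processes converge weakly. ∎

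It remains to prove that $\gamma(b)\to\rho<1$ for one choice of $u$.

## 3. An equation for the mean cluster size

Put $m(b)=1/(1-\gamma(b))$. Above $u_0$, the process can move in the direction of the drift only continuously. Hence, for $b,y>u$,

$$h(x,y)=h(x,b)\,h(b,y) \tag{7}$$

whenever $x<b<y$ under (U), or $x>b>y$ under (D). Below, $\pm$ means $+$ under (U) and $-$ under (D).

**Lemma 2.** *For $b>u$,*

$$m(b)=1+\int_0^\infty m(b\pm z)\,k_b(z)\,dz, \tag{8}$$

*where, with $y=b\pm z$,*

$$k_b(z)=\kappa(y)\,E\big[h(y+\xi_y,y);\ |\xi_y|>z\big].$$

*Both $k_b(z)$ and the integrand are taken to be $0$ when $y\le u$.*

*Proof.* Start at $b$. The expected number of passages of $y>u$ before $\tau_u$ is $h(b,y)m(y)$. For $y=b$ it equals $m(b)-1$.

Say that a jump is *over* $b$ if $b$ lies strictly between its endpoints. Almost surely, jumps over $b$ and passages of $b$ alternate, starting with a jump. Such a jump, made before $\tau_u$ and landing at $x$, is followed by a passage of $b$ before $\tau_u$ with probability $h(x,b)$. So (3) gives

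$$m(b)-1=E_b\int_0^{\tau_u}\lambda(X_t)g(X_t)\,dt,\qquad g(y)=E\big[h(y+\xi_y,b);\ \text{the jump is over }b\big].$$

Only states above $u$ contribute. Substitute $dy=|\mu|\,dt$ on each flow segment. Apart from segment endpoints, a level is counted once for each of its passages. Therefore

$$m(b)-1=\int_u^\infty\kappa(y)\,g(y)\,h(b,y)\,m(y)\,dy.$$

Now apply (7) with $x=y+\xi_y$. ∎

**Lemma 3.** *Suppose that $m$ is bounded; under (U), boundedness for large $b$ suffices. Suppose that $k_b\to k$ almost everywhere, with an integrable majorant. Then $r=\int_0^\infty k<1$ and $\gamma(b)\to r$.*

*Proof.* Let $\underline m$ and $\overline m$ be the lower and upper limits of $m$ at infinity. Fatou's lemma, applied to (8) in both directions, gives

$$\underline m\ge1+r\,\underline m,\qquad \overline m\le1+r\,\overline m.$$

The first inequality forces $r<1$. Together they give $m(b)\to1/(1-r)$. ∎

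## 4. The limit of the return probability

By the substitution $dy=|\mu|\,dt$, the flow traverses an interval $I\subset[u_0,\infty)$ without a jump with probability $\exp(-\int_I\kappa)$.

### Downward drift: Cases 1 and 3D

Here $h(x,y)=1$ for $x>y>u$. So, for $z<b-u$,

$$k_b(z)=\kappa(b-z)\,P(\xi_{b-z}>z)\le\sup_{y\ge u}\kappa(y)\cdot P(\bar\xi>z),$$

and the bound is integrable. The almost everywhere limit of $k_b(z)$ is $0$ in Case 1 and $cP(\xi>z)$ in Case 3D. Its integral is $\rho<1$.

To bound $m$, choose $r<1$ and $b_0>u$ with $\int k_b\le r$ for $b\ge b_0$. Flowing from $b$ to $u$ without a jump prevents a return, so $m(b)\le\exp\int_u^b\kappa$. Thus $s(B)=\sup_{u<b\le B}m(b)$ is finite, and (8) gives

$$s(B)\le\max\{s(b_0),\,1+r\,s(B)\}.$$

Hence $m\le\max\{s(b_0),1/(1-r)\}$. Lemma 3 gives $\gamma(b)\to\rho$.

### Upward drift: Cases 2 and 3U

Here $h(\cdot,y)$ vanishes below $u$ and, by (7), is nondecreasing on $(-\infty,y)$. In both cases there are $\delta_0,\eta>0$ such that, for all large $y$,

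$$P(\xi_y<-2\delta_0)\ge\eta. \tag{9}$$

For $\theta>0$, the generator maps $e^{\theta y}$ to $\mu(y)e^{\theta y}\psi_y(\theta)$ on $[u_0,\infty)$, where

$$\psi_y(\theta)=\theta-\kappa(y)\,(1-Ee^{\theta\xi_y}).$$

In Case 3U, $\psi_y(\theta)\to\psi(\theta)$. In Case 2, $\psi_y(\theta)\to-\infty$ by (9), and we set $w=\infty$. So for each positive $\theta\ne w$, $\psi_y(\theta)$ has the sign of $\theta-w$ for all large $y$.

Fix $\theta_0\in(0,w)$. Choose $u$ so large that (9) and $\psi_y(\theta_0)<0$ hold for all $y\ge u$.

**Lemma 4.** *For $x<y$ and $y>u$,*

$$h(x,y)\le e^{\theta_0(x-y)}. \tag{10}$$

*Moreover, as $y\to\infty$, uniformly in $x<y$,*

$$h(x,y)\le e^{\theta(x-y)}+o(1)\quad(0<\theta<w),\qquad h(x,y)\ge e^{\theta(x-y)}-o(1)\quad(\theta>w).$$

*Proof.* Choose $v\ge u$ so that $\psi_{\cdot}(\theta)$ has the sign of $\theta-w$ on $[v,\infty)$. For $y>v$, let $T$ be the exit time from $[v,y)$. It is finite by Section 2, and either $X_T=y$ or $X_T<v$. Put $q=P_x(X_T=y)$. The strong Markov property gives

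$$q\le h(x,y)\le q+h(v,y),$$

with $h(x,y)=q$ if $v=u$.

By Dynkin's formula, $e^{\theta X_{t\wedge T}}$ is a bounded supermartingale if $\theta<w$, and a bounded submartingale if $\theta>w$. These give, respectively,

$$q\le e^{\theta(x-y)}\qquad\text{and}\qquad e^{\theta(x-y)}\le q+e^{\theta(v-y)}.$$

Both $h(v,y)$ and $e^{\theta(v-y)}$ tend to $0$, which proves the asymptotic bounds. Taking $\theta=\theta_0$ and $v=u$ gives (10). ∎

One way to avoid returning to $b$ is to jump before reaching $b+\delta$, fall by more than $2\delta$, and then fail to climb back. Hence, for $\delta>0$,

$$1-\gamma(b)\ge\Big(1-e^{-\int_b^{b+\delta}\kappa}\Big)\cdot\inf_{y\ge b}P(\xi_y<-2\delta)\cdot\big(1-h(b-\delta,b)\big). \tag{11}$$

With $\delta=\delta_0$, (9)–(11) show that $m(b)$ is bounded for large $b$.

*Case 2.* The first factor in (11) tends to $1$ because $\kappa\to\infty$. So does the third, by Lemma 4 with $\theta$ arbitrarily large. Let $b\to\infty$ and then $\delta\downarrow0$. By (1), $\gamma(b)\to0$.

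*Case 3U.* By (10), $k_b(z)\le e^{-\theta_0z}\sup_{y\ge u}\kappa(y)$. Letting $\theta\to w$ from both sides in Lemma 4 gives

$$\sup_{x<y}\big|h(x,y)-e^{w(x-y)}\big|\to0\qquad(y\to\infty).$$

Therefore $k_b(z)\to cE[e^{w\xi};|\xi|>z]$ whenever $P(|\xi|=z)=0$. This limit has integral $cE[|\xi|e^{w\xi}]=\rho$. Lemma 3 gives $\gamma(b)\to\rho<1$.

With Lemma 1, this proves the Theorem. ∎

## 5. The corrections lose nothing

In this section we assume the hypotheses of [2, Theorem 4.5] as printed. The flow passes every level in $[u_0,\infty)$, because $\nu>0$ there. Since $\lambda$ is locally bounded, $\kappa$ is therefore locally integrable on that half-line.

### 5.1 The constant in Case 3U

Take $\mu\equiv1$, $\lambda=2\cdot\mathbf 1_{[0,\infty)}$ and $\xi_y\equiv-1$. Assumption 4.3 holds. The mean drift above $0$ is $-1$, so $0$ is passed from every starting point and has finite mean return time. Thus the invariant law exists and is unique. Each $b>0$ is passed during a cycle with positive probability, so $\nu(b)>0$.

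Here $w=2(1-e^{-w})\approx1.594$. The formula in [2] gives $e^{-w}\approx0.203$, whereas the Theorem gives $\rho=2e^{-w}\approx0.406$.

There is also a direct check. If exactly one jump occurs in the first unit of time, the process is back at $b$ at time $1$. So for $b>u+1$,

$$\gamma(b)\ge2e^{-2}>0.27,$$

which rules out the printed value.

That value is the probability that the limiting constant-coefficient process is ever above its starting level *immediately after a jump*. With positive drift, a return can occur without this happening.

### 5.2 The exact condition under Assumption 4.2

Assumption 4.2 gives (U), $\kappa\to\infty$ and (9). Only these were used for Lemma 4 and the boundedness of $m$. Choose $u$ as there.

Let $\varepsilon(b)$ be the $P_b$-probability that the first jump lands in $[u,b)$ and the flow then returns to $b$ with no further jump. Explicitly,

$$\varepsilon(b)=\int e^{-\Delta}\,dQ_b,\qquad \Delta=\int_x^y\kappa,$$

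where $Q_b(dy,dx)=\kappa(y)\,dy\,P(y+\xi_y\in dx)$ on $\{u\le x<b<y\}$.

**Proposition 5.** *Under Assumption 4.2 with $\pi$ ergodic, $M^b\Rightarrow\Pi_0$ if and only if $\varepsilon(b)\to0$.*

*Proof.* The event $K_2=K_1$ has probability $\gamma(b)$. By (6), for every $\delta>0$,

$$P_\sigma(t_2/t_1\le1+\delta)\ge\gamma(b)-o(1).$$

A Poisson limit of any positive rate therefore forces $\gamma(b)\to0$. Since $\varepsilon(b)\le\gamma(b)$, the condition is necessary.

Conversely, let $u\le x<y$ with $\Delta=1$. Starting from $x$, with probability at least $(1-e^{-1})\eta$ the first jump occurs before $y$ is reached and lands below $y-2\delta_0$. By (10), $h(x,y)\le e^{-2a}$ for a constant $a>0$. By (7), it follows that $h(x,y)\le e^{-2a(\Delta-1)}$ for all $u\le x<y$. Also,

$$\int e^{-a\Delta}\,dQ_b\le\int_b^\infty\kappa(y)\,e^{-a\int_b^y\kappa}\,dy\le\frac1a.$$

Splitting according to whether $\Delta\le L$, we obtain for every $L>0$

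$$\int_0^\infty k_b=\int h\,dQ_b\le e^{2a}\Big(e^{L}\varepsilon(b)+\frac{e^{-aL}}a\Big).$$

So $\varepsilon(b)\to0$ implies $\int k_b\to0$. Then (8) gives $m(b)\to1$, and Lemma 1 applies. ∎

The condition can fail. Take $\mu\equiv1$. For $y<4$, put $\lambda(y)=0$ and $\xi_y=-1$. For $y\ge4$, put $\lambda(y)=y$ and let $\xi_y$ equal $-1$ or $-1/y$ with equal probabilities. Assumption 4.2 holds with $u_0=4$ and $\bar\xi$ uniform on $\{-1,0\}$.

As in 5.1, there is a unique invariant law, and $\nu(b)>0$ for $b>4$. The jump intensity is finite: on average half the jumps have size $-1$, and their number in a cycle is at most its duration. But the small jumps have $\Delta\le1$, so for large $b$,

$$\varepsilon(b)\ge\frac1{2e}\int_{\{y:\ b<y<b+1/y\}}y\,dy\longrightarrow\frac1{2e}.$$

Hence there is no Poisson limit.

### 5.3 Ergodicity

**Proposition 6.** *If the conclusion of [2, Theorem 4.5] holds, then $\pi$ is ergodic.*

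*Proof.* Each level $v\ge u_0$ is recurrent. Otherwise $E_\pi N^v(\infty)<\infty$, contradicting $\nu(v)>0$. Of any two such levels, one is reached from the other along the flow with positive probability. By recurrence, each is then almost surely passed from the other.

So, up to null sets, $A=\{\tau_v<\infty\}$ does not depend on $v\ge u_0$ and equals the invariant event $\{N^v(\infty)=\infty\}$. Put $\alpha=P_\pi(A)>0$.

For a stationary Markov process, every invariant event $B$ satisfies $\mathbf 1_B=P_{X_0}(B)$ almost surely. Hence $P_\pi(\cdot\mid A)=P_{\pi'}$ for an invariant law $\pi'$. This law is ergodic, because $P_{X_0}(B)=P_u(B)$ almost surely under it. Its upcrossing intensity at high levels is $\nu_+(b)/\alpha$, since off $A$ there is at most one upcrossing of $b$.

Apply the preceding results to $\pi'$. They show that $\gamma(b)$ has a limit below $1$. Under Assumption 4.2, this follows from the assumed Poisson limit, as in Proposition 5. By Lemma 1, the limit under $P_u$ of $M^b$, normalised using $\pi$, has intensity $1/\alpha$. Every $\Pi_\rho$ has intensity $1$, so $\alpha=1$ and $\pi=\pi'$. ∎

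The printed hypotheses do allow nonergodic $\pi$. In the example of 5.1, change the coefficients on $y<-2$ to $\mu(y)=-2-y$ and $\lambda(y)=1$. That half-line is then never left, and on it $-2-X$ is an exponentially decaying Poisson shot noise. This gives a second invariant law. Any proper mixture of the two laws satisfies the printed hypotheses and violates the conclusion.

The Theorem and Propositions 5 and 6 together therefore cover every model for which the printed statement is true.

## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. K. Borovkov and G. Last, On level crossings for a general class of piecewise-deterministic Markov processes, arXiv:0705.1863 (2007); *Adv. Appl. Probab.* 40 (2008), 815–834.
3. P. H. Brill and M. J. M. Posner, Level crossings in point processes applied to queues: single-server case, *Oper. Res.* 25 (1977), 662–674.
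4. I. Czarna, J.-L. Pérez, T. Rolski and K. Yamazaki, Fluctuation theory for level-dependent Lévy risk processes, arXiv:1712.00050.
5. M. H. A. Davis, *Markov Models and Optimization*, Chapman and Hall, 1993.
6. T. Erhardsson, Compound Poisson approximation for Markov chains using Stein's method, *Ann. Probab.* 27 (1999), 565–596.
7. J. M. Harrison and S. I. Resnick, The stationary distribution and first exit probabilities of a storage process with general release rule, *Math. Oper. Res.* 1 (1976), 347–358.
8. J. Keilson, A limit theorem for passage times in ergodic regenerative processes, *Ann. Math. Statist.* 37 (1966), 866–870.
9. S. I. Resnick and D. Zeber, Clustering of Markov chain exceedances, *Bernoulli* 19 (2013), 1419–1448.
10. H. Rootzén, Maxima and exceedances of stationary Markov chains, *Adv. Appl. Probab.* 20 (1988), 371–390.
11. R. Serfozo, High-level exceedances of regenerative and semi-stationary processes, *J. Appl. Probab.* 17 (1980), 423–431.
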